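\documentclass[10pt,fleqn]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,fullpage}
\usepackage[hidelinks]{hyperref}
\renewcommand\labelenumi{(\roman{enumi})}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\newcommand{\X}{\mathbb X}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathrm T}
\newcommand{\TT}{\mathbb T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\oP}{\mathscr P}
\newcommand{\E}{\mathsf E}
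\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\DBnd}{\mathsf{DBnd}_{\mathsf{lnr}}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Firm}{\mathsf{Firm}}
\newcommand{\Env}{\mathsf{Env}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Geom}{\mathsf{Geom}}
\newcommand{\CMon}{\mathsf{CMon}}
\newcommand{\Ab}{\mathsf{Ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lim}{Lim}

\title{The differential bundles of affine schemes\\ over an algebraic theory are almost modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lanfranchi proved that, in the geometric tangent category of an operad, the differential bundles over an algebra are the modules over its enveloping algebra. We replace the operad by an arbitrary algebraic theory, and the geometric tangent structure by an arbitrary one whose tangent bundle functor preserves connected limits of affine schemes. We construct a non-unital enveloping algebra and prove that the differential bundles are its firm modules, also known as almost modules. Every firm algebra occurs, and ordinary modules do not suffice even for commutative affine schemes. We also determine exactly which categories of differential bundles occur under weaker assumptions. For instance, if the theory has a Mal'cev operation, as all operadic theories do, the accessible, pullback-preserving tangent structures with negatives give exactly the opposites of the locally presentable abelian categories with exact products. A counterexample shows that the Mal'cev hypothesis cannot be removed.
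\end{abstract}

\tableofcontents

\section{Introduction}
The differential bundles of Cockett and Cruttwell~\cite{CC18} are the vector bundles of a tangent category. Cruttwell and Lemay~\cite{CL} identified them with modules in the tangent category of affine schemes. Ikonicoff, Lanfranchi and Lemay~\cite{ILL} made the opposite of the category of algebras of any operad $\oP$ in $R$-modules into a tangent category $\Geom(\oP)$. Lanfranchi~\cite[Section~4.2]{Lan} then proved that, for every $\oP$-algebra $A$,
\begin{equation}\label{eq:source}
\DBnd(\Geom(\oP);A)^\op\simeq\Mod_{\oP^{(A)}(1)}.
\end{equation}
Here $\DBnd$ denotes differential bundles and linear morphisms, and $\oP^{(A)}(1)$ is the enveloping algebra of $A$.

These results concern one particular tangent structure on each category. Others have been found since. Lanfranchi and Lemay~\cite{LL} classified the representable tangent structures on affine schemes, and Ikonicoff, Lemay and Van der Linden~\cite{ILV} constructed tangent structures from functors such as abelianization and computed their differential bundles. In an arbitrary tangent category, Ching~\cite{Chi}, building on MacAdam~\cite{Mac}, showed that every differential bundle is its own vertical tangent space along the zero section. This describes the individual bundles, but does not identify the category that they form.

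In this paper both the kind of algebra and the tangent structure are allowed to vary. Let $\cV$ be any variety of algebras, let $\TT$ be a tangent structure on $\cV^\op$, and regard its tangent bundle functor $\T$ as an endofunctor of $\cV$. For $A\in\cV$ put
\[
\cD_A:=\DBnd(\cV^\op,\TT;A)^\op.
\]
Our main result is Theorem~\ref{thm:main}. If $\T$ preserves connected colimits, in particular if it has a right adjoint as in $\Geom(\oP)$, then
\[
\cD_A\simeq\Firm(\Env_\TT(A)).
\]
Here $\E=\Env_\TT(A)$ is an explicitly constructed non-unital rig, and an $\E$-module $M$ is firm if the action $\E\otimes_\E M\to M$ is bijective. We assume neither negatives nor any linear structure on the algebras. For $\Geom(\oP)$ we recover~\eqref{eq:source}. In general the unit cannot be restored: there is a tangent structure on commutative affine schemes whose differential bundles are Faltings' almost modules~\cite{GR}.

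We also prove the converse, and we determine what happens when the hypothesis on $\T$ is strengthened or weakened. For tangent structures with negatives the answer is the following table, whose terms are defined below. \emph{In every row, $\cD_A$ belongs to the stated class, and every category in that class occurs.}
\begin{center}
\begin{tabular}{lll}
\toprule
Hypothesis & The categories $\cD_A$ & Theorem\\
\midrule
$\TT$ has finite rank & modules over rings with several objects & \ref{thm:unital}\\
$\T$ preserves connected colimits & Grothendieck, with AB4* and AB6 & \ref{thm:converse}\\
$\T$ accessible, preserves pushouts; $\cV$ Mal'cev & locally presentable abelian, with AB4* & \ref{thm:abelian}\\
$\T$ accessible; tangent spaces over $A$ & locally presentable additive & \ref{thm:presentable}\\
\bottomrule
\end{tabular}
\end{center}
The third row is false without the Mal'cev hypothesis (Theorem~\ref{thm:counter}).

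Our starting point is Ching's theorem, read as a retraction of categories, and our realizations use the construction of~\cite{ILV}. The theory of firm modules that we use is due to Roos~\cite{Roo} and Quillen~\cite{Qui}. Retracts of module categories along colimit-preserving linear functors were studied by Stefanich~\cite{Ste} and Kanda~\cite{Kan}. The retracts that appear here are retracts of non-additive categories and, in Section~\ref{sec:beyond}, along functors that need not preserve colimits.

\subsection{Outline}
Section~\ref{sec:retract} passes from tangent structures to retractions and back. Section~\ref{sec:env} constructs the enveloping algebra, proves the classification and its converse, and treats the unital case. Section~\ref{sec:beyond} establishes the last two rows of the table and gives the counterexample. Section~\ref{sec:conclusion} records what remains open.

\subsection{Background}\label{sec:background}
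Tangent categories and differential bundles are those of~\cite[Definition~2.3]{CC14} and~\cite[Definition~2.3]{CC18}. If the tangent bundle functor of a cocomplete tangent category has a left adjoint, the latter underlies the \emph{adjoint tangent structure} on the opposite category, whose structure maps are the mates of the given ones (\cite[Proposition~5.17]{CC14}, \cite[Corollary~2.2.4]{ILL}). For locally presentable and accessible categories we refer to~\cite{AR}.

A \textbf{Roos category} is a Grothendieck category in which products are exact (AB4*) and intersections distribute over directed unions of subobjects (AB6). We use two facts from~\cite{Roo} and~\cite[Section~7]{Qui}; see~\cite[Section~1 and Theorem~2.9]{Kan}.
\begin{description}
\item[(R1)] The firm modules over a non-unital ring $\E$ with $\E^2=\E$ form a Roos category.
\item[(R2)] For every Roos category $\cG$ there are a unital ring $U$ and colimit-preserving functors $j\colon\cG\to\Mod_U$ and $r\colon\Mod_U\to\cG$ with $rj\cong\id$.
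\end{description}

\subsection{Notation and naming conventions}
A \textbf{variety} is the category of algebras of a finitary, possibly many-sorted, equational theory. It is \textbf{Mal'cev} if every sort has a term with $m(x,y,y)=x=m(y,y,x)$. For algebras over an operad in $R$-modules one can take $x-y+z$.

We write $p,z,s,l,c$ for the structure maps of a tangent structure. For a tangent structure on $\cV^\op$, all properties of $\T$ refer to the endofunctor of $\cV$. Thus $\T$ preserves pushouts exactly when it preserves pullbacks of affine schemes. We call $\TT$ \textbf{adjunctable} if $\T$ has a right adjoint, or equivalently preserves all colimits.

A \textbf{rig} is a commutative monoid with an associative multiplication that preserves finite sums in each variable. It need not have a unit. Modules are left modules, and $\Firm(\E)$ is the category of firm $\E$-modules. The rig $\E$ is \textbf{firm} if it is a firm module over itself.

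Both sides of~\eqref{eq:source} carry the tangent structure given by biproducts. Every equivalence of categories respects that structure, so we do not mention it further.

\section{The category of differential bundles as a retract}\label{sec:retract}
We begin with the formal properties of retracts, which will be used under each of our hypotheses.

\begin{definition}
A \textbf{retraction} of a category $\cC$ onto a category $\cD$ consists of functors $j\colon\cD\to\cC$ and $r\colon\cC\to\cD$ and a natural isomorphism $\alpha\colon rj\Rightarrow\id$. We write $L:=jr$ and $\nu:=j\alpha_r\colon LL\Rightarrow L$.
\end{definition}

No adjunction is required, and $j$ need not be full. Retractions compose. Naturality gives $\alpha_{rj}=rj\alpha$, and hence $\nu_L=L\nu$. For $g\colon jX\to jY$ put $g^\flat:=\alpha_Y\circ rg\circ\alpha_X^{-1}$. Since $(jf)^\flat=f$,
\begin{equation}\label{eq:homretract}
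\cD(X,Y)\text{ is a retract of }\cC(jX,jY),\text{ naturally in $X$ and $Y$.}
\end{equation}
Let $\Fix(L)$ be the category of pairs $(B,\beta)$, where $\beta\colon LB\to B$ is an isomorphism with $L\beta=\nu_B$. Its morphisms are the maps that commute with these isomorphisms.

\begin{lemma}\label{lem:retract}
Consider a retraction of a complete and cocomplete category $\cC$ onto $\cD$.
\begin{enumerate}
\item The functor $X\mapsto(jX,j\alpha_X)$ is an equivalence $\cD\simeq\Fix(L)$.
\item The category $\cD$ is complete and cocomplete.
\item If $L$ preserves the colimits of some shape, then so do $j$ and $r$.
\item If $\cC$ is locally presentable and $L$ is accessible, then $\cD$ is locally presentable.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A map $g\colon jX\to jY$ is a morphism of $\Fix(L)$ exactly when $g=j(g^\flat)$, so the functor is fully faithful. For any $(B,\beta)$, the map $\beta$ is an isomorphism $(jrB,j\alpha_{rB})\to(B,\beta)$.

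(ii) Idempotents split in $\cD$: split $je$ and apply $r$. Given a diagram $(X_i)$, let $u_i\colon jX_i\to B$ be a colimit in $\cC$. Composition with the cocone $ru_i\circ\alpha^{-1}$ gives a map $\cD(rB,Y)\to\lim_i\cD(X_i,Y)$. It has a natural section $(f_i)\mapsto\alpha_Y\circ rg$, where $g\colon B\to jY$ is determined by $gu_i=jf_i$. The functor of cocones is therefore a retract of a representable functor, and so is representable. The case of limits is dual.

(iii) A retract of a bijection is a bijection, so $j$ reflects colimits by~\eqref{eq:homretract}. Thus $r$ preserves the colimits that $jr$ preserves. A diagram $X_i\cong rjX_i$ of the given shape then has colimit $r(\operatorname{colim}jX_i)$, and $j$ preserves it because $L$ preserves $\operatorname{colim}jX_i$.

(iv) The category $\Fix(L)$ is obtained from $\cC$ by inserters and equifiers of accessible functors, so it is accessible~\cite[2.72 and~2.76]{AR}. Now use (i) and (ii).
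\end{proof}

\subsection{The retraction of a tangent structure}
For an object $A$ of a tangent category $(\X,\TT)$, let $\Pt(A)$ be the category of maps $q\colon E\to A$ equipped with a section $\zeta$.

\begin{definition}
The tangent structure \textbf{has tangent spaces over} $A$ if, for every object of $\Pt(A)$ and every $k\geq1$, the diagram
\[
A\xrightarrow{\ z\ }\T_kA\xleftarrow{\ \T_kq\ }\T_kE\xrightarrow{\ p\ }E\xleftarrow{\ \zeta\ }A
\]
has a limit that is preserved by all iterates of $\T$. We denote the limit for $k=1$ by $LE$.
\end{definition}

This condition is automatic if $\X$ has pullbacks and the tangent bundle functor of $\X$ preserves them. Under this condition, Ching~\cite[Proposition~4 and Theorem~6]{Chi} proves two facts. First, $LE\to A$ is a differential bundle, whose zero, sum and lift are induced by those of $\T E$. Second, if $q$ and $\zeta$ are the projection and zero of a differential bundle with lift $l_q$, then $\langle q,l_q,q\rangle\colon E\to LE$ is a linear isomorphism.

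\begin{proposition}\label{prop:ching}
If $\TT$ has tangent spaces over $A$, the forgetful functor $j$ and the functor $r\colon E\mapsto LE$ form a retraction of $\Pt(A)$ onto $\DBnd(\X,\TT;A)$. The latter category is enriched in commutative monoids, and in abelian groups if $\TT$ has negatives.
\end{proposition}
\begin{proof}
Linear maps preserve zeros and sums~\cite[Proposition~2.16]{CC18}, so $j$ is defined. By naturality of $l$, a morphism of $\Pt(A)$ induces a linear map of tangent spaces. Ching's isomorphism is natural, because linear maps commute with $q$ and $l_q$.

The lift is an additive bundle morphism from $q$ to $\T q$. Hence fibrewise zero maps and fibrewise sums of linear maps are linear, which gives the enrichment. If $\TT$ has negatives, the negation of $\T E$ restricts to $LE$, so every differential bundle is a bundle of groups. Its lift is additive and therefore commutes with negation, which says that negation is linear.
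\end{proof}

Now let $\X=\cV^\op$ for a variety $\cV$. Then $\cC_A:=\Pt(A)^\op$ is the category of augmented $A$-algebras $A\to B\to A$. Let $|A|$ be the set of elements of $A$ of all sorts. For $a\in|A|$ let $B_a$ be the fibre of the augmentation over $a$, pointed by $a$. These fibres exhibit $\cC_A$ as an $|A|$-sorted variety with zero object $A$. The functor $B\mapsto B_a$ is represented by
\[
F_a:=A\langle x\rangle=A\sqcup\Free(x),\qquad\text{augmented by }x\mapsto a.
\]
Connected colimits in $\cC_A$ are computed in $\cV$.

\begin{corollary}\label{cor:retract}
If a tangent structure on $\cV^\op$ has tangent spaces over $A$, there is a retraction $(j,r,\alpha)$ of $\cC_A$ onto $\cD_A$. The category $\cD_A$ is complete, cocomplete and semi-additive, and it is additive if $\TT$ has negatives. Moreover:
\begin{enumerate}
\item if $\T$ is accessible, then $\cD_A$ is locally presentable;
\item if $\T$ preserves pushouts, then $j$ and $r$ preserve finite colimits;
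\item if $\T$ preserves connected colimits, then $j$ and $r$ preserve all colimits.
\end{enumerate}
\end{corollary}
\begin{proof}
The algebra $LB$ is the colimit in $\cV$ of $A\leftarrow\T A\to\T B\leftarrow B\to A$. Constant functors preserve connected colimits, so $L$ preserves every connected shape of colimit that $\T$ preserves. It also preserves the initial object, since $LA=A$. Apply Proposition~\ref{prop:ching} and Lemma~\ref{lem:retract}.
\end{proof}

\subsection{The tangent structure of a retraction}
A \emph{linear assignment}~\cite[Definition~2.1]{ILV} on a category with finite products is an endofunctor $L$ preserving finite products, with natural commutative monoid structures on its values and a natural monoid isomorphism $\nu\colon LL\Rightarrow L$ such that $\nu_L=L\nu$. By the main theorem of~\cite{ILV}, $\T B=B\times LB$ underlies a tangent structure, which has negatives if the monoids are groups. Its lift is $l(b,v)=(b,0,0,\nu^{-1}v)$, and its flip exchanges the two middle factors.

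\begin{proposition}\label{prop:realize}
Let $\cV$ be a variety with a zero object. Let $(j,r,\alpha)$ be a retraction of $\cV$ onto a semi-additive category $\cD$, where $j$ and $r$ preserve finite coproducts. Then $\T B=B\sqcup jrB$ underlies a tangent structure on $\cV^\op$ with tangent spaces over $0$, and
\[
\cD_0\simeq\cD,
\]
compatibly with the two retractions. It has negatives if $\cD$ is additive, and $\T$ preserves the colimits that $jr$ preserves.
\end{proposition}
\begin{proof}
We work in $\cV^\op$. Every object of $\cD^\op$ is canonically a commutative monoid, and a group in the additive case. Every morphism, in particular $\alpha$, respects this structure. Thus $L=jr$ is a linear assignment.

The limit defining the $k$-th tangent space of $B$ over $0$ is the fibre of the projection $B\times(LB)^k\to B$. The iterates of $\T$ preserve it, as they preserve finite products. For $k=1$ we obtain $LB$, with lift $\langle0,\nu^{-1}\rangle$. Every differential bundle over $0$ is isomorphic to one of these, and a map $LB\to LB'$ is linear exactly when it commutes with $\nu$. Every object of $\Fix(L)$ is also isomorphic to some $(LB,\nu_B)$. Lemma~\ref{lem:retract}(i) now gives the equivalence. The last assertion follows from the formula for $\T$.
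\end{proof}

\section{The enveloping algebra of a tangent structure}\label{sec:env}
Fix a variety $\cV$, an algebra $A$, and a tangent structure on $\cV^\op$ such that $\T$ preserves connected colimits. Write $\cD=\cD_A$. For an operad, $\oP^{(A)}(1)$ is the module of indecomposables of $A\langle x\rangle$. In general we shall take the indecomposables of the tangent spaces $LF_a$.

A \textbf{Beck module} is a commutative monoid in $\cC_A$; compare~\cite{Bec}, where groups are used. Its fibres are commutative monoids, and each operation
\[
t\colon M_{a_1}\times\dots\times M_{a_n}\to M_{t(a_1,\dots,a_n)}
\]
is a monoid morphism. Thus $t$ is the sum of the \textbf{unary operations} $x\mapsto t(a_1,\dots,x,\dots,a_n)$. A family of monoid morphisms between fibres is therefore a morphism of Beck modules exactly when it commutes with all unary operations.

Beck modules form an $|A|$-sorted variety $\cB_A$. The forgetful functor has a left adjoint $Q\colon\cC_A\to\cB_A$, whose unit we write as $b\mapsto[b]$. The fibre functors $\cB_A\to\CMon$ preserve sifted colimits and finite biproducts, and hence all colimits. By Corollary~\ref{cor:retract}, the functors $\cD\to\CMon$ given by
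\[
H_aX:=(QjX)_a,\qquad HX:=\bigoplus_{a\in|A|}H_aX
\]
preserve colimits. In particular, they are additive on morphisms. Put
\[
P_a:=rF_a,\qquad P:=\bigoplus_{a\in|A|}P_a.
\]
We identify $\cD(P_a,Y)$ with the maps $P\to Y$ that vanish on the other summands.

Since $r$ preserves colimits, it has a right adjoint $r_*$, and $(r_*Y)_a=\cD(P_a,Y)$. As $r_*$ preserves products and $\cD$ is semi-additive, $r_*$ lifts to $\cB_A$, with the usual addition of morphisms on the fibres. The transpose of $\alpha_X$ is a natural morphism of Beck modules $\theta_X\colon QjX\to r_*X$. The two adjunctions give a bijection
\begin{equation}\label{eq:beck}
\cD(X,Y)\cong\cD(rjX,Y)\cong\cB_A(QjX,r_*Y),\qquad f\mapsto r_*f\circ\theta_X.
\end{equation}
Summing over the fibres, we obtain a natural monoid morphism $\theta\colon HX\to\cD(P,X)$.

\begin{definition}
The \textbf{enveloping algebra} of $A$ is
\[
\E=\Env_\TT(A):=HP=\bigoplus_{a,b\in|A|}(QLF_b)_a.
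\]
For $e\in\E$ and $x\in HX$, in particular for $x\in\E$, put $e\cdot x:=H(\theta(x))(e)$.
\end{definition}

This product is additive in each variable. Naturality of $\theta$ gives
\begin{equation}\label{eq:assoc}
\theta(e\cdot x)=\theta(x)\circ\theta(e),\qquad Hf(e\cdot x)=e\cdot Hf(x).
\end{equation}
Applying $H$ to the first identity gives $e'\cdot(e\cdot x)=(e'\cdot e)\cdot x$. So $\E$ is a rig and $H$ takes values in $\E$-modules. Also $\cD(P,Y)$ is an $\E$-module under $e\cdot g:=g\circ\theta(e)$, and $\theta$ is $\E$-linear. If $\TT$ has negatives, then $H(-\id_P)$ makes $\E$ a ring.

\subsection{The classification of differential bundles}
The key point is that the action of $\E$ remembers the whole Beck module structure of $QjX$.

\begin{lemma}\label{lem:span}
Every $X\in\cD$ is a regular quotient of a coproduct of objects $P_b$. The monoid $H_aX$ is generated by the elements $e\cdot x$ with $e\in H_aP$ and $x\in HX$.
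\end{lemma}
\begin{proof}
The elements $v\in(jX)_b$ define a surjection $\coprod_{b,v}F_b\to jX$. Applying $r$ and composing with $\alpha_X$ gives a regular epimorphism $\bigoplus_{b,v}P_b\to X$ with components $\theta([v])$. The functor $H_a$ turns it into a surjection $\bigoplus_{b,v}H_aP_b\to H_aX$ with components $e\mapsto e\cdot[v]$.
\end{proof}

\begin{lemma}\label{lem:hom}
Sending $f$ to the map $x\mapsto f\circ\theta(x)$ is a bijection
\[
\cD(X,Y)\cong\Hom_\E(HX,\cD(P,Y)).
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:beck}, it suffices to show that every $\E$-linear map $\varphi\colon HX\to\cD(P,Y)$ comes from a morphism of Beck modules $QjX\to r_*Y$.

If $e\in H_aP$, then $\varphi(e\cdot x)=\varphi(x)\circ\theta(e)$ lies in $\cD(P_a,Y)$. By Lemma~\ref{lem:span}, $\varphi$ maps $H_aX$ into $\cD(P_a,Y)$.

Let $u$ be a unary operation defined on the fibre over $a$. For fixed $x$, the maps $e\mapsto e\cdot x$ and $e\mapsto\varphi(x)\circ\theta(e)$ come from the morphisms of Beck modules $Qj(\theta(x))$ and $r_*(\varphi(x))\circ\theta_P$. Both therefore commute with $u$, and
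\[
\varphi(u(e\cdot x))=\varphi((ue)\cdot x)=\varphi(x)\circ\theta(ue)=u(\varphi(x)\circ\theta(e))=u(\varphi(e\cdot x)).
\]
Since $u$ and $\varphi$ are additive, Lemma~\ref{lem:span} shows that they commute on all of $H_aX$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cV$ be a variety, and let $\TT$ be a tangent structure on $\cV^\op$ such that $\T$ preserves connected colimits. For every $A\in\cV$ the rig $\Env_\TT(A)$ is firm, and $H$ is an equivalence
\[
\DBnd(\cV^\op,\TT;A)^\op\simeq\Firm(\Env_\TT(A)).
\]
\end{theorem}
\begin{proof}
For an $\E$-module $M$, take the coproduct $\bigoplus_{m\in M}P$ with injections $i_m$. Let $GM$ be the coequalizer in $\cD$ that imposes
\[
i_0=0,\qquad i_{m+m'}=i_m+i_{m'},\qquad i_{e\cdot m}=i_m\circ\theta(e).
\]
Then $\cD(GM,Y)\cong\Hom_\E(M,\cD(P,Y))$. By Lemma~\ref{lem:hom} and the Yoneda lemma, the natural map $\varepsilon_X\colon GHX\to X$ given by $\varepsilon_X\circ i_x=\theta(x)$ is invertible.

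The functor $H$ is additive and preserves colimits, and $H(\theta(e))$ is right multiplication by $e$. Applying $H$ to the presentation of $GM$ therefore gives a presentation of $\E\otimes_\E M$. We obtain a natural isomorphism
\[
\E\otimes_\E M\cong HGM,\qquad e\otimes m\mapsto H(i_m)(e),
\]
which is $\E$-linear by~\eqref{eq:assoc}. For $M=HX$, its composite with the isomorphism $H\varepsilon_X$ sends $e\otimes x$ to $e\cdot x$. Thus every $HX$ is firm, and in particular so is $\E=HP$. Finally, for firm $M$ we have $HGM\cong\E\otimes_\E M\cong M$ naturally, so $G$ is a quasi-inverse of $H$.
\end{proof}

Firmness is the only restriction on the enveloping algebra.

\begin{theorem}\label{thm:converse}
Every firm rig is isomorphic to $\Env_\TT(A)$ for some variety, some adjunctable tangent structure and some algebra $A$. For tangent structures with negatives such that $\T$ preserves connected colimits, the categories $\cD_A$ are, up to equivalence, exactly the Roos categories.
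\end{theorem}
\begin{proof}
Given a firm rig $\E$, let $\cV$ be the variety of all $\E$-modules. The functor $\E\otimes_\E-$ preserves colimits, so firm modules are closed under colimits. It takes firm values because $\E$ is firm. Together with the inclusion, it is thus a colimit-preserving retraction onto $\Firm(\E)$, and Proposition~\ref{prop:realize} gives an adjunctable tangent structure.

Over $A=0$ there is one fibre, $Q$ is the identity, and $F_0$ is the unitalization $\N\oplus\E$. Hence $P=\E$, $HX=X$, and $\theta(x)$ is the map $e\mapsto ex$. So $\Env_\TT(0)\cong\E$ as rigs.

With negatives, $\cD_A$ is a Roos category by Theorem~\ref{thm:main} and (R1). Every Roos category occurs, by (R2) and Proposition~\ref{prop:realize}.
\end{proof}

Almost modules already appear for commutative affine schemes. The next example is modelled on the solid algebras of~\cite{LL}, with $\Hom$ in place of the tensor product.

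\begin{example}\label{ex:almost}
Let $k$ be a field, let $R=\bigcup_nk[t^{1/n}]$, and let $I=\bigcup_nt^{1/n}R$. The ideal $I$ is flat and idempotent, so multiplication $I\otimes_RI\to I$ is invertible. Therefore $M_*:=\Hom_R(I,M)$ is a linear assignment on $\Mod_R$, with $\nu^{-1}(\varphi)(i)(i')=\varphi(ii')$.

The resulting tangent structure lifts to commutative $R$-algebras by the square-zero extension $B\mapsto B\ltimes B_*$. Indeed, its equations and limits can be checked on modules, and $p,z,s,l$ are evidently multiplicative. The flip is multiplicative because $\varphi(i)\psi(i')=\varphi(i')\psi(i)$ for $\varphi,\psi\in B_*$, which follows from $i\otimes i'=i'\otimes i$. The adjoint tangent structure on affine $R$-schemes has
\[
\T B=\Sym_B(I\otimes_R\Omega_{B/R}).
\]
If $B\in\cC_A$ has augmentation ideal $J$, then $LB=\Sym_A(I\otimes_RJ/J^2)$, and $LLB\to LB$ is induced by multiplication on $I$. The functors $\Sym_A$ and $B\mapsto I\otimes_RJ/J^2$ form a retraction of $\cC_A$ with the same $L$ and $\nu$, onto the category of $A$-modules $M$ for which $I\otimes_RM\to M$ is invertible. By Lemma~\ref{lem:retract}(i), $\cD_A$ is this category, which is the category of almost $A$-modules of~\cite{GR}.

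The category $\cD_R$ is not a module category, even over a ring with several objects. If $M\in\cD_R$ is finitely presentable, its identity factors through one term of $M\cong\operatorname{colim}_n(t^{1/n}R\otimes_RM)$. Then $M$ is $t$-divisible, so $\Hom(M,I)=0$. Thus the finitely presentable objects do not generate $\cD_R$.
\end{example}

\subsection{The unital case}
\begin{definition}
An adjunctable tangent structure on $\cV^\op$ has \textbf{finite rank} if, for a variable $x$ of each sort, $p\colon\Free(x)\to\T\Free(x)$ is a retract under $\Free(x)$ of an inclusion $\Free(x)\to\Free(x,y_1,\dots,y_n)$.
\end{definition}

\begin{theorem}\label{thm:unital}
If $\TT$ has finite rank, then $\cD_A$ is equivalent to the category of additive functors $\mathcal U^\op\to\CMon$, where $\mathcal U\subseteq\cD_A$ is the full subcategory on the $P_a$. If $\cV$ is single-sorted and has a group operation with neutral element $0$, this is the category of unital modules over $\End(P_0)^\op$. The category of modules over any ring with several objects occurs.
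\end{theorem}
\begin{proof}
Since $\T F_a=\T A\sqcup\T\Free(x)$, we have
\begin{equation}\label{eq:Pa}
jP_a=LF_a=A\sqcup_{\Free(x)}\T\Free(x),\qquad x\mapsto a.
\end{equation}
This is a retract of $A\langle y_1,\dots,y_n\rangle$ under $A$. Augment the latter through its retraction onto $jP_a$. Then $jP_a$ is a retract in $\cC_A$ of a finite coproduct of objects $F_b$. Hence $\cC_A(jP_a,j-)$ preserves sifted colimits, and by~\eqref{eq:homretract} so does $\cD_A(P_a,-)$.

It follows that the restricted Yoneda functor from $\cD_A$ to additive functors $\mathcal U^\op\to\CMon$ preserves all colimits. It has a left adjoint. The unit is invertible on representables, and therefore everywhere. The functor is conservative by Lemma~\ref{lem:span}, so it is an equivalence.

If there is a group operation, translation gives $F_a\cong F_0$, and so $P_a\cong P_0$. For the last assertion, apply Proposition~\ref{prop:realize} to the identity retraction of the given module category.
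\end{proof}

\begin{corollary}\label{cor:operad}
Let $\cV$ be a single-sorted variety of $R$-modules with further operations. Suppose that the tangent structure $M\mapsto M\oplus M$ of $\Mod_R$ lifts to a tangent structure $B\mapsto B\ltimes B$ on $\cV$, and give $\cV^\op$ the adjoint tangent structure. Define
\[
\ell\colon A\langle x\rangle\to A\langle x\rangle\ltimes A\langle x\rangle,\qquad\ell(a)=(a,0),\quad\ell(x)=(0,x).
\]
Then $U(A):=\{w\mid\ell(w)=(0,w)\}$ is a unital ring under substitution, and $\cD_A\simeq\Mod_{U(A)}$. For the algebras of an operad, $U(A)=\oP^{(A)}(1)$, which gives~\eqref{eq:source}.
\end{corollary}
\begin{proof}
The functor $B\mapsto B\ltimes B$ preserves limits and filtered colimits, so it has a left adjoint $\T$. We have $\T\Free(x)=\Free(x,\mathsf dx)$, so Theorem~\ref{thm:unital} applies. By~\eqref{eq:Pa}, $jP_0$ is a free $A$-algebra on one generator, which we rename $x$.

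A $B$-point of this bundle is a pair $(\beta\colon A\to B,\ b\in B)$. The sum adds the elements $b$. Since $l(u,v)=(u,0,0,v)$, the lift sends $(\beta,b)$ to the $(B\ltimes B)$-point $(z\beta,(0,b))$. The endomorphism $x\mapsto w$ is therefore linear exactly when
\[
w(z\beta,(0,b))=(0,w(\beta,b))
\]
for all points. At the universal point this reads $\ell(w)=(0,w)$. Thus $\End(P_0)^\op=U(A)$.

For an operad, $A\langle x\rangle=\bigoplus_n\oP^{(A)}(n)_{\mathbb S_n}$, graded by the number of occurrences of $x$. Multilinearity gives $\ell(w)=(w_0,w_1)$, so $U(A)$ is the part of degree one.
\end{proof}

\section{The differential bundles of non-adjunctable tangent structures}\label{sec:beyond}
We now stop assuming that $\T$ preserves connected colimits. All tangent structures in this section have negatives. The realizations in the first two theorems take place on varieties $\Mod_U$, and hence on the affine schemes of operads concentrated in arity one.

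\begin{theorem}\label{thm:presentable}
For tangent structures with $\T$ accessible and with tangent spaces over $A$, the categories $\cD_A$ are, up to equivalence, exactly the locally presentable additive categories.
\end{theorem}
\begin{proof}
One direction is Corollary~\ref{cor:retract}. Conversely, a locally $\kappa$-presentable additive category is a reflective, accessibly embedded subcategory of the category of additive presheaves on its $\kappa$-presentable objects. The latter is a Roos category. Compose the reflection with the retraction in (R2), and apply Proposition~\ref{prop:realize}.
\end{proof}

\subsection{The exactness of the category of differential bundles}
The following lemma reduces the realization of abelian categories to the case of Roos categories.

\begin{lemma}\label{lem:embed}
Every locally presentable abelian category $\cD$ with exact products has an exact, accessible, reflective embedding in a Roos category.
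\end{lemma}
\begin{proof}
Apply~\cite[Theorem~2.19]{AR} to the kernel functor. It gives a regular cardinal $\kappa$ such that $\cD$ is locally $\kappa$-presentable and its subcategory $\cS$ of $\kappa$-presentable objects is closed under kernels. Then $\cS$ is an essentially small abelian subcategory. We claim:
\begin{description}
\item[$(*)$] If $W\to S$ is an epimorphism with $S\in\cS$, there is a map $S'\to W$ with $S'\in\cS$ whose composite to $S$ is an epimorphism.
\end{description}
Write $W$ as a $\kappa$-filtered colimit of objects $W_i\in\cS$. The cokernels $C_i$ of $W_i\to S$ have colimit zero. As $S$ is $\kappa$-presentable, some $S\to C_i$ is zero, which proves $(*)$.

Let $\cG$ be the category of left exact functors $\cS^\op\to\Ab$. It is a Grothendieck category, with limits and filtered colimits computed pointwise. A map $F\to F'$ is an epimorphism exactly when every element of every $F'(S)$ lifts to $F$ after restriction along some epimorphism $S'\to S$ of $\cS$ (see~\cite[Chapter~II]{Gab}). In particular AB6 holds, since it holds pointwise.

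To prove AB4*, take epimorphisms $F_i\to F'_i$ and elements $x_i\in F'_i(S)$. Choose epimorphisms $S_i\to S$ over which the $x_i$ lift. Their wide pullback $W\to S$ in $\cD$ is a pullback of $\prod S_i\to\prod S$, so it is an epimorphism. By $(*)$, all the $x_i$ lift over a single epimorphism $S'\to S$ of $\cS$. Thus $\cG$ is a Roos category.

The restricted Yoneda functor $\cD\to\cG$ is fully faithful and preserves limits and $\kappa$-filtered colimits, so it has a left adjoint. It preserves epimorphisms: pull an epimorphism back along a map from $S\in\cS$, and use $(*)$. Hence it is exact.
\end{proof}

\begin{theorem}\label{thm:abelian}
If $\cV$ is Mal'cev and $\T$ preserves pushouts, then $\cD_A$ is a complete and cocomplete abelian category with exact products. When $\T$ is also required to be accessible, the categories obtained are, up to equivalence, exactly the locally presentable abelian categories with exact products.
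\end{theorem}
\begin{proof}
By Corollary~\ref{cor:retract}, $\cD_A$ is additive, complete and cocomplete, and $j$ and $r$ preserve coequalizers. Hence $r$ sends surjections to regular epimorphisms, and $f$ is a regular epimorphism exactly when $jf$ is surjective. In particular, if $fh$ is a regular epimorphism, then so is $f$.

Let $f\colon X\to Y$ have cokernel $q\colon Y\to Z$, and let $g\colon K\to Y$ satisfy $qg=0$. We claim that there are a regular epimorphism $e\colon K'\to K$ and a map $h\colon K'\to X$ with
\begin{equation}\label{eq:lift}
ge=fh.
\end{equation}
The map $q$ is the coequalizer of the reflexive pair $d_0=(f,\id)$, $d_1=(0,\id)\colon X\oplus Y\to Y$. The image of $\langle jd_0,jd_1\rangle$ is a reflexive relation on $jY$. Since $\cV$ is Mal'cev, it is a congruence, and its quotient is $jZ$. Thus
\[
j(X\oplus Y)\to jY\times_{jZ}jY
\]
is surjective. Pull it back along $\langle jg,j0\rangle$, obtaining a surjection $B\to jK$ and a map $B\to j(X\oplus Y)$. Applying $r$ and $\alpha$ gives a regular epimorphism $e\colon rB\to K$ and a map $\langle h,h'\rangle\colon rB\to X\oplus Y$ with $fh+h'=ge$ and $h'=0$. This proves the claim.

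If $f$ is monic, then~\eqref{eq:lift} shows that $g$ factors through $f$, because $e$ is a regular epimorphism. So $f$ is the kernel of $q$. If $f$ is epic, take $g=\id_Y$. Then $fh=e$, so $f$ is a regular epimorphism. Hence $\cD_A$ is abelian.

Given epimorphisms $f_i\colon X_i\to Y_i$, the map $\prod jf_i$ is surjective, since products in $\cC_A$ are fibrewise. Pull it back along $j(\prod Y_i)\to\prod jY_i$ and apply $r$. The result is a regular epimorphism onto $\prod Y_i$ that factors through $\prod f_i$. So products are exact.

If $\T$ is accessible, $\cD_A$ is locally presentable. For the converse, compose the retractions given by Lemma~\ref{lem:embed} and (R2). Both resulting functors are accessible and preserve finite colimits, and $\Mod_U$ is Mal'cev. Apply Proposition~\ref{prop:realize}.
\end{proof}

\subsection{The necessity of the Mal'cev hypothesis}
Without a Mal'cev operation, a coequalizer can identify elements through chains of unbounded length. We use such chains to produce a cokernel that is too small for the category to be abelian.

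\begin{theorem}\label{thm:counter}
There are a variety $\cV$ with a zero object and a tangent structure with negatives on $\cV^\op$ such that $\T$ is accessible and preserves finite colimits, but $\cD_0$ is not abelian.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:realize}, it suffices to retract a variety with a zero object onto a non-abelian additive category $\cD$, by functors that preserve finite and $\aleph_1$-filtered colimits.

\emph{The category $\cD$.} Let $\Lambda$ be the Boolean ring of clopen subsets of Cantor space. Let $\Lambda_n$ consist of those of uniform measure at most $2^{-n}$. Let $\cW$ be the category of $\Lambda$-modules $V$ with an additive map $\Lim\colon V^\N\to V$ such that
\begin{equation}\label{eq:Lim}
\Lim(v,v,\dots)=v,\qquad\Lim(e_nv_n)_n=0\quad\text{whenever all }e_n\in\Lambda_n.
\end{equation}
Morphisms are $\Lambda$-linear maps commuting with $\Lim$. This category is abelian and locally presentable. Its limits, finite colimits and $\aleph_1$-filtered colimits are computed on modules. It is non-zero: the sequences in $\Lambda$ whose measure tends to zero form an $\mathbb F_2$-subspace meeting the constant sequences trivially, so a suitable $\Lim$ exists on $V=\Lambda$.

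Let $\cD$ be the additive category of pairs $(V,V_0)$, where $V_0$ is a subobject of $V\in\cW$. Colimits are computed on $V$, with the subobject generated by the images of the $V_0$. For $V\neq0$ the map $(V,0)\to(V,V)$ is monic and epic but not invertible, so $\cD$ is not abelian.

\emph{The variety $\cV$.} Let $\cN$ be the variety of pairs $(M,M')$ consisting of a $\Lambda$-module, an abelian group, and additive maps $\pi_0,\pi_1,\dots,\lambda\colon M'\to M$. The projections and $\Lim$ define a functor $y\colon\cW\to\cN$ with $yV=(V,V^\N)$. It is fully faithful and exact, and it preserves limits and $\aleph_1$-filtered colimits. So it has a left adjoint $\rho$ with $\rho y\cong\id$. Write $\eta\colon M\to\rho(M,M')$ for the first component of the unit.

An algebra $B\in\cV$ consists of an object $(M,M')$ of $\cN$, pointed sets $B_n$ for $n\in\N$, and operations preserving the base points $0$:
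\[
\gamma\colon B_n\to M,\qquad *\colon B_{n+1}^2\to B_n,\qquad e\colon B_n\to B_n\ \ (e\in\Lambda),\qquad\iota_e\colon M\to B_n\ \ (e\in\Lambda_n).
\]
We impose the identities
\begin{align}
&(a*b)*(a'*b')=(a*a')*(b*b'),\qquad e(a*b)=ea*eb,\label{eq:medial}\\
&eb=\iota_e(\gamma b)\qquad(b\in B_n,\ e\in\Lambda_n),\label{eq:small}\\
&\gamma(a*b)=\gamma a+\gamma b,\qquad\gamma(eb)=e\gamma(b),\qquad\gamma(\iota_em)=em.\label{eq:gamma}
\end{align}
This variety has a zero object. By~\eqref{eq:gamma}, the functor $B\mapsto(M,M')$ has a right adjoint. It takes $B_n=M$, $\gamma=\id$ and $*=+$, with $e$ and $\iota_e$ both multiplication by $e$.

\emph{The functor $j$.} Define $j(V,V_0)$ by generators and relations, so that a map $j(V,V_0)\to B$ is a morphism $\varphi\colon yV\to(M,M')$ together with pointed maps $\beta_n\colon V_0\to B_n$ satisfying
\begin{equation}\label{eq:j}
\gamma\beta_n(v)=\varphi(v),\qquad\beta_n(v+w)=\beta_{n+1}(v)*\beta_{n+1}(w),\qquad\beta_n(ev)=e\beta_n(v).
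\end{equation}
This presentation shows that $j$ preserves zero and $\aleph_1$-filtered colimits. Data $(\varphi,\beta)$ and $(\varphi',\beta')$ on two objects extend uniquely to their direct sum, by $(v,v')\mapsto\beta_{n+1}(v)*\beta'_{n+1}(v')$. The relations~\eqref{eq:j} for the extension follow from~\eqref{eq:medial} and~\eqref{eq:gamma}. So $j$ preserves finite coproducts.

Now let $f$ be a map into $(V,V_0)$, with image $N$ in $V$. Its cokernel is $(V/N,V_0/(V_0\cap N))$. Suppose that $(\varphi,\beta)$ restricts to zero along $f$. Then $\varphi$ factors through $y(V/N)$. For $v\in V_0\cap N$, $w\in V_0$ and $e\in\Lambda_{n+1}$, identity~\eqref{eq:small} gives
\[
\beta_n(w+ev)=\beta_{n+1}(w)*\iota_e(\varphi v)=\beta_{n+1}(w)*0=\beta_n(w).
\]
Since $1$ is a finite sum of elements of $\Lambda_{n+1}$, iteration gives $\beta_n(w+v)=\beta_n(w)$. Thus $(\varphi,\beta)$ descends uniquely to the cokernel. The functor $\cV(j-,B)$ on $\cD^\op$ preserves finite products, so it lifts to an additive functor to $\Ab$, and we have just shown that it preserves kernels. Therefore $j$ preserves finite colimits.

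\emph{The functor $r$.} Put $rB=(V_B,V_{B,0})$, where $V_B=\rho(M,M')$ and $V_{B,0}$ is the subobject generated by the elements
\[
\Lim(\eta\gamma b_n)_n,\qquad(b_n)\in\textstyle\prod_nB_n.
\]
The functor $B\mapsto V_B$ is a composite of left adjoints. Sequences $(b_n)$ lift along surjections, and to some stage of any $\aleph_1$-filtered colimit. Hence $r$ preserves coequalizers and $\aleph_1$-filtered colimits. For $B=B'\sqcup B''$, functoriality with respect to the two injections and their retractions gives $V_{B,0}=V_{B',0}\oplus V_{B'',0}$. Also $r0=0$. So $r$ preserves finite colimits.

\emph{The isomorphism $rj\cong\id$.} Let $B=j(V,V_0)$, with universal data $(\varphi,\beta)$. By~\eqref{eq:gamma}, the image of $\varphi$ and its preimages under $\gamma$ form a subalgebra containing the generators. Thus $\varphi$ is surjective. On the other hand, the sets
\[
B'_n=\bigcup_{e\in\Lambda_n}(V_0+eV)\subseteq V,
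\]
together with $yV$, form a subalgebra $B'$ of the value at $yV$ of the right adjoint described above. The inclusions $V_0\subseteq B'_n$ define a map $B\to B'$ whose component in $\cN$ is a left inverse of $\varphi$.

So $\varphi$ is invertible and identifies $V_B$ naturally with $V$, and $V_0\subseteq\gamma(B_n)\subseteq B'_n$. Constant sequences show that $V_0\subseteq V_{B,0}$. Conversely, by~\eqref{eq:Lim}, each generator of $V_{B,0}$ has the form $\Lim(v_n+e_nw_n)_n=\Lim(v_n)_n$ with all $v_n\in V_0$, and so lies in $V_0$. Thus $rB\cong(V,V_0)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The classification~\eqref{eq:source} extends as follows.
\begin{description}
\item[Theorems~\ref{thm:main} and~\ref{thm:converse}] Over any algebraic theory, if $\T$ preserves connected colimits, the differential bundles are the firm modules over an enveloping algebra. Every firm rig is such an algebra.
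\item[Theorem~\ref{thm:unital}] Ordinary modules suffice for tangent structures of finite rank, which include the geometric tangent structures of operads.
\item[Theorems~\ref{thm:presentable} and~\ref{thm:abelian}] Under weaker hypotheses, one obtains exactly the locally presentable additive categories, or exactly the abelian ones with exact products.
\item[Theorem~\ref{thm:counter}] The abelian case needs the Mal'cev hypothesis.
\end{description}

\subsection{Future work}
Two questions are not settled here.
\begin{enumerate}
\item All our results assume that the tangent structure has tangent spaces over $A$. Is $\cD_A$ locally presentable for accessible $\T$ without this assumption?
\item Which non-abelian categories occur when $\T$ is accessible and preserves pushouts, but $\cV$ is not Mal'cev?
\end{enumerate}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{99}
\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, Cambridge University Press, 1994.
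\bibitem{Bec} J.~Beck, \emph{Triples, algebras and cohomology}, PhD thesis, Columbia University, 1967.
\bibitem{Chi} M.~Ching, \emph{A characterization of differential bundles in tangent categories}, arXiv:2407.06515.
\bibitem{CC14} J.~R.~B.~Cockett and G.~S.~H.~Cruttwell, \emph{Differential structure, tangent structure, and SDG}, Appl. Categ. Structures 22 (2014), 331--417.
\bibitem{CC18} J.~R.~B.~Cockett and G.~S.~H.~Cruttwell, \emph{Differential bundles and fibrations for tangent categories}, arXiv:1606.08379.
\bibitem{CL} G.~S.~H.~Cruttwell and J.-S.~P.~Lemay, \emph{Differential bundles in commutative algebra and algebraic geometry}, arXiv:2301.05542.
\bibitem{GR} O.~Gabber and L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Mathematics 1800, Springer, 2003.
\bibitem{Gab} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962), 323--448.
\bibitem{ILL} S.~Ikonicoff, M.~Lanfranchi and J.-S.~P.~Lemay, \emph{The Rosick\'y tangent categories of algebras over an operad}, arXiv:2303.05434.
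\bibitem{ILV} S.~Ikonicoff, J.-S.~P.~Lemay and T.~Van der Linden, \emph{From abelianization to tangent categories}, arXiv:2510.12324.
\bibitem{Kan} R.~Kanda, \emph{Module-theoretic approach to dualizable Grothendieck categories}, arXiv:2405.16468.
\bibitem{Lan} M.~Lanfranchi, \emph{The differential bundles of the geometric tangent category of an operad}, arXiv:2310.18174.
\bibitem{LL} M.~Lanfranchi and J.-S.~P.~Lemay, \emph{Representable tangent structures for affine schemes}, arXiv:2505.09080.
\bibitem{Mac} B.~MacAdam, \emph{Vector bundles and differential bundles in the category of smooth manifolds}, arXiv:2007.11708.
\bibitem{Qui} D.~Quillen, \emph{Module theory over nonunital rings}, preprint, 1996.
\bibitem{Roo} J.-E.~Roos, \emph{Caract\'erisation des cat\'egories qui sont quotients de cat\'egories de modules par des sous-cat\'egories bilocalisantes}, C. R. Acad. Sci. Paris 261 (1965), 4954--4957.
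\bibitem{Ste} G.~Stefanich, \emph{Classification of fully dualizable linear categories}, arXiv:2307.16337.
\end{thebibliography}
\end{document}
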